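\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\git}{/\!/}
\newcommand{\tX}{\widetilde X}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}

\title{The isomorphism problem for quiver varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when two affine Nakajima quiver varieties are isomorphic. For dimension vectors in Crawley-Boevey's set $\Sigma_0$, other than those of O'Grady type, the singularity at the vertex determines the gauge group and its symplectic representation. It therefore determines the underlying graph and the dimension vector, up to Whitney's moves at vertices of dimension one. No assumption is made on the codimension of the singular locus. As a consequence we classify the affinizations of all smooth framed quiver varieties of quivers without loops.
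\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Quiver varieties}
Let $Q$ be a finite quiver with vertex set $I$, in which every vertex meets an arrow. It may be disconnected and may have loops. Write $n_{ij}$ for the number of arrows joining $i\ne j$, and $g_i$ for the number of loops at $i$. Define a symmetric form on $\Z^I$ by $(e_i,e_j)=-n_{ij}$ and $(e_i,e_i)=2-2g_i$. Fix $\alpha\in\Z_{>0}^I$ and put
\[
p(\beta)=1-\tfrac12(\beta,\beta),\qquad b(\beta)=-(\beta,\alpha-\beta),\qquad d_i=-(\alpha,e_i).
\]
A vertex $i$ is \emph{thin} if $\alpha_i=1$, \emph{thick} if $\alpha_i\ge2$, and \emph{balanced} if $d_i=0$.

Let $R$ be the space of representations of $Q$ of dimension $\alpha$, and $V=T^*R$. Let $G$ be the quotient of $\prod\GL(\alpha_i)$ by the scalars on each connected component of $Q$. It acts faithfully on $V$, with moment map $\mu$. The affine quiver variety is
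\[
X=X(Q,\alpha)=\mu^{-1}(0)\git G .
\]
We grade it by giving linear functions on $V$ degree $1$. Put $S=[G,G]$ and $K=G/S$. Thus $\mf g=\mf s\oplus\mf k$, where $\mf s=\bigoplus\mf{sl}(\alpha_i)$. The space of deformation parameters is $\mf p=\mf k^*$. Framed quiver varieties are included, since a framing amounts to one extra thin vertex.

For connected $Q$, the vector $\alpha$ lies in Crawley-Boevey's set $\Sigma_0$ if and only if $b(\beta)\ge2$ whenever $0<\beta<\alpha$ \cite[Theorem 5.6]{CB1}. Every affine quiver variety is a product of symmetric powers of varieties with $\alpha\in\Sigma_0$ \cite{CB2}.

\begin{definition}
The pair $(Q,\alpha)$ is \emph{admissible} if, on each connected component, $\alpha$ lies in $\Sigma_0$ and is not of the form $2\beta$ with $p(\beta)=2$.
\end{definition}

The excluded vectors give the ten-dimensional singularities of O'Grady type. They do not occur on a component with a thin vertex.

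We use the following facts about a connected admissible pair and any $\zeta\in\mf p$.
\begin{enumerate}
\item[(F1)] If $\alpha\neq e_i$, then $d_i\ge 2g_i$, because $b(e_i)\ge2$. If all vertices are balanced, then $Q$ is affine and $\alpha$ is its minimal imaginary root, so some vertex is thin.
\item[(F2)] The fibre $\mu^{-1}(\zeta)$ is an irreducible complete intersection whose general point is simple. The symplectic leaves of $\mu^{-1}(\zeta)\git G$ are the strata of fixed representation type $(\beta_1,n_1;\dots;\beta_k,n_k)$, and the simple stratum is the smooth locus. A stratum has dimension $2\sum p(\beta_t)$. See \cite{CB1,BS}.
\item[(F3)] Near a point of such a stratum, the quotient is \'etale locally a quiver variety with dimension vector $(n_t)$ \cite[\S4]{CB3}. The preimage of the stratum in $\mu^{-1}(\zeta)$ has codimension at least $p(\alpha)-\sum p(\beta_t)$. This is proved in \cite[\S6]{CB3} for $\zeta=0$, and the \'etale slices reduce any $\zeta$ to that case.
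\item[(F4)] For a leaf of codimension $2$, the graph with $-(\beta_s,\beta_t)$ edges between $s\ne t$ is an affine Dynkin diagram. Its minimal imaginary root is $(n_t)$, and $p(\beta_t)=0$ whenever $n_t>1$ \cite[Theorem 1.20]{BS}.
\item[(F5)] The variety $X$ has symplectic singularities. For a generic stability $\theta$, the quotient $Y=\mu^{-1}(0)^{\theta\text{-ss}}\git G$ is a $\mathbb Q$-factorial terminalization of $X$ \cite{BS}.
\end{enumerate}

\subsection{Whitney moves}
We regard $(Q,\alpha)$ as an unoriented graph with weighted vertices.

\begin{definition}
Two such graphs are \emph{Whitney equivalent} if they are related by isomorphisms and the following moves.
\begin{enumerate}
\item Identify two thin vertices in different components, or undo such an identification.
\item If $Q$ is obtained by gluing $Q_1$ and $Q_2$ along two thin vertices $u,v$, glue them again with $u$ and $v$ interchanged in $Q_2$.
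\end{enumerate}
\end{definition}

For example, take a hexagon with all edges doubled. The weights $(1,2,3,1,2,3)$ and $(1,2,3,1,3,2)$ give admissible pairs that are equivalent but not isomorphic.

\subsection{Poisson deformations and Weyl groups}\label{ss:def}
A $\mathbb Q$-factorial terminalization $Y$ of a conical symplectic singularity $X$ has a universal graded Poisson deformation over $H^2(Y^{\rm reg},\C)$. The affinization of this family depends only on $X$. It is the base change of the universal Poisson deformation of $X$ along
\[
H^2(Y^{\rm reg},\C)\to H^2(Y^{\rm reg},\C)/W^{\rm N},
\]
where $W^{\rm N}$ is the Namikawa--Weyl group; see \cite{N1} and \cite[\S2]{L2}. In particular $W^{\rm N}$ acts on the affinized family.

Suppose $Q$ has no loops, $\alpha\in\Sigma_0$, and one thin vertex is regarded as the framing. Maffei's reflection \cite{Ma} at any other balanced vertex acts on $H^2(Y,\C)$ as an element of $W^{\rm N}$. This is part of Wu's comparison \cite{W2} of Maffei's action with the symplectic Springer action of McGerty and Nevins \cite{MN}.

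\subsection{Goal and structure of the paper}
Maffei's reflections and Crawley-Boevey's decomposition give many isomorphisms between quiver varieties. We ask which other coincidences exist, that is, how much of the quiver is intrinsic to the variety.

\begin{theorem}\label{main}
For admissible pairs $(Q,\alpha)$ and $(Q',\alpha')$ the following are equivalent.
\begin{enumerate}
\item $X$ and $X'$ are isomorphic as varieties.
\item The completed local rings of $X$ and $X'$ at their vertices are isomorphic.
\item $X$ and $X'$ are isomorphic as graded Poisson varieties.
\item There are an isomorphism $G\cong G'$ and an equivariant linear symplectic isomorphism $V\cong V'$.
\item $(Q,\alpha)$ and $(Q',\alpha')$ are Whitney equivalent.
\end{enumerate}
\end{theorem}

In many cases the moves produce no new connected graph, and we obtain a Torelli theorem.

\begin{corollary}
Let both pairs be connected and admissible. Suppose that $Q$ has at most one thin vertex, or is a tree whose thin vertices are leaves. Then $X\cong X'$ if and only if the weighted graphs are isomorphic.
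\end{corollary}

Now consider a nonempty smooth framed quiver variety $\mc M^\theta_0(v,w)$, with $\theta$ generic, of a quiver without loops. Reflections and the canonical decomposition bring its affinization to the form
\begin{equation}\label{normalform}
X(Q,\alpha)\times\prod_t S^{m_t}(\C^2/\Gamma_t),\qquad m_t\ge2,\quad 1\ne\Gamma_t\subset\SL_2 .
\end{equation}
Here $(Q,\alpha)$ is admissible, possibly empty, and has a thin vertex in each component; see \cite[Proposition 2.14]{W1} and \cite[\S2.3]{W2}.

\begin{theorem}\label{framed}
Two varieties of the form \eqref{normalform} are isomorphic if and only if the pairs $(Q,\alpha)$ are Whitney equivalent and the lists $(m_t,\Gamma_t)$ agree up to order and conjugacy.
\end{theorem}

The closest earlier results concern groups whose identity component is a torus. When all vertices are thin, the equivalence of (3) and (5) is due to Nagaoka \cite{Nag}, building on Arbo and Proudfoot \cite{AP}. Herbig, Schwarz and Seaton \cite{HSS} recover such a group and its representation from the symplectic quotient, when $\mu^{-1}(0)$ is regular in codimension $3$. Kotani's Torelli theorem \cite{Ko} treats a different question, the hyperk\"ahler metrics on a fixed variety.

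The main obstacle is a nontrivial Namikawa--Weyl group. For a Kleinian singularity, for instance, the $G$-bundle on $X^{\rm reg}$ is induced from a finite group. In Section \ref{s:cox} we therefore replace $X$ by the reduction of $V$ by $S$, and show that this larger variety is intrinsic. In Section \ref{s:unbal} Bogomolov's inequality shows that the bundles at unbalanced vertices are intrinsic too. In Section \ref{s:bal} we recover the balanced part of the quiver up to the action of its Weyl group. The proofs are completed in Section \ref{s:end}.

Reading off $\dim S$ and a quadratic form from $\ch_2$ of the tangent bundle is an algebraic version of anomaly matching on Higgs branches, see \cite{STZ}. The two-sided use of the resulting inequality is modelled on the Noether--Fano method.

\section{The Cox space of the universal deformation}\label{s:cox}

Let $(Q,\alpha)$ be admissible. Put
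\[
M=\mu^{-1}(\mf p),\qquad \mc X=M\git G,\qquad \tX=\tX(Q,\alpha)=M\git S .
\]
Thus $\tX$ is the Hamiltonian reduction of $V$ by $S$. Let $M^f\subset M$ be the open set of points whose $S$-orbit is closed and free, and put $\tX^f=M^f/S$. Hamiltonian flows of invariant functions preserve stabilizers, so they preserve the complement of $\tX^f$. Hence $\tX^f$ is exactly the locus where the Poisson bivector has rank $\dim\tX$.

\subsection{Codimension estimates}

\begin{proposition}\label{p:M}
\begin{enumerate}
\item $M$ is a factorial complete intersection of $\dim S$ quadrics in $V$.
\item The non-simple locus has codimension at least $2$ in $M$, and $M\setminus M^f$ has codimension at least $3$.
\item $M^f$ is smooth and simply connected.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $Q$ is connected. If $\alpha=m\alpha_0$, then $b(k\alpha_0)=-k(m-k)(\alpha_0,\alpha_0)$. So admissibility gives
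\begin{equation}\label{b4}
b(\beta)\ge4\quad\text{if $0<\beta<\alpha$ is proportional to $\alpha$.}
\end{equation}

(1) We bound the dimension of $\mc J=\{(x,\xi)\in R\times\mf s:\xi\ne0,\ \xi x=0\}$, following Kac's method of counting endomorphisms. Suppose $\xi$ has $e$ eigenvalues. Let $\beta_1,\dots,\beta_n$ be the dimension vectors of the nonzero spaces $\ker(\xi-c)^k/\ker(\xi-c)^{k-1}$. Then $n\ge2$. The pairs with $\xi$ in a fixed conjugacy class form a variety of dimension
\[
\alpha\cdot\alpha-\tfrac12\sum(\beta_t,\beta_t)=\dim R-\tfrac12\sum b(\beta_t)\le\dim R-n .
\]
The trace conditions leave at most $e-1$ parameters for the eigenvalues. They leave at most $n-2$, unless $e=n$ and all $\beta_t$ are proportional to $\alpha$. In that case \eqref{b4} improves the bound above to $\dim R-2n$. Hence $\dim\mc J\le\dim R-2$.

Let $R^\circ\subset R$ be the locus with finite $S$-stabilizer. Its complement has codimension at least $3$. The fibre of $M\to R$ over $x$ is $(\mf s x)^\perp$. So the part $M^\circ$ of $M$ over $R^\circ$ is a vector bundle, and
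\[
\dim(M\setminus M^\circ)\le\dim R-\dim S+\dim\mc J\le\dim V-\dim S-2 .
\]
Therefore $M$ is an irreducible normal complete intersection with trivial class group.

(2) Consider the points whose semisimplification has a non-simple type $(\beta_t,n_t)$. Let $r$ be the rank of the lattice $\Lambda$ spanned by the $\beta_t$, and let $c=p(\alpha)-\sum p(\beta_t)\ge1$. The parameter $\zeta$ must vanish on $\Lambda$. By (F3) these points have codimension at least $c+r-1$ in $M$. If $r=1$, put $n=\sum n_t$; then \eqref{b4} gives $c\ge1-n+\frac12\sum n_tb(\beta_t)\ge3$. This proves the first assertion. For the second, only the case $r=2$, $c=1$ remains, and (F4) applies to it.

Suppose the diagram is $\widehat A_1$. The semisimple point then has stabilizer $\C^*$, which meets $S$ in a finite group. So all points in question have closed $S$-orbits. The non-semisimple ones have trivial stabilizer, and the semisimple ones have codimension $4$.

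We show that no other diagram occurs. The Gram matrix of the $\beta_t$ has rank at most $2$, and its diagonal entries $a_t=2-2p(\beta_t)$ are even. Two adjacent vertices give an odd principal minor, so $\Lambda$ has odd discriminant. Each $(\alpha,\beta_t)=n_t(a_t-2)$ is even, so $\alpha\in2\Lambda$. An induced path on four vertices would force rank at least $3$. This leaves three diagrams, for which we use the vanishing of the $3\times3$ minors.
\begin{itemize}
\item For $\widehat A_2$ we get $a_1a_2a_3=a_1+a_2+a_3+2$. The solutions are $(0,0,-2)$, $(0,2,-4)$ and $(2,2,2)$. The last would put $\alpha$ in the radical of $\Lambda$.
\item For $\widehat A_3$ the diagonal is $(a,0,-a,0)$, in cyclic order.
\item For $\widehat D_4$ the four outer entries are $0$, and the central one is $2$ by (F4).
\end{itemize}
In each case $\sum p(\beta_t)=4$. Thus $p(\alpha)=5$ and $p(\alpha/2)=2$, which is excluded.

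(3) The smooth varieties $M^f$ and $M^\circ$ agree outside codimension $2$, and $M^\circ$ is simply connected.
\end{proof}

\subsection{Lifting isomorphisms}

\begin{proposition}\label{p:lift}
\begin{enumerate}
\item A graded Poisson isomorphism $X\cong X'$ extends to a graded Poisson isomorphism $\mc X\cong\mc X'$ over a linear isomorphism $\mf p\cong\mf p'$.
\item Any such isomorphism $\mc X\cong\mc X'$ lifts to a graded Poisson isomorphism $\tX\cong\tX'$, equivariant for an isomorphism $K\cong K'$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Put $\mc Y=M^{\theta\text{-ss}}\git G$. By Proposition \ref{p:M}, both $\mc X$ and $\mc Y$ have class group $X^*(G)=X^*(K)$. A multiple of each character descends to a line bundle on $\mc Y$, so $\Pic(\mc Y)\otimes\C=\mf p$. Restriction $\Pic(\mc Y)\to\Pic(Y)$ is bijective, because $H^1(Y,\mc O)=H^2(Y,\mc O)=0$ and the $\C^*$-action is contracting. Moreover $\Pic(Y)\otimes\C=H^2(Y^{\rm reg},\C)$ by (F5) and \cite[\S4.4]{LMM}. So the Chern class map $\mf p\to H^2(Y^{\rm reg},\C)$ is bijective; compare \cite{BCS} for the framed case. It is the period map of $\mc Y\to\mf p$ \cite[Proposition 3.2.1]{L1}. Hence $\mc Y$ is the universal deformation of $Y$, and its affinization $\mc X$ depends only on $X$.

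(2) The ring $\C[\tX]$ is the Cox ring of $\mc X$. So the isomorphism has a $K$-equivariant lift, and we use it to identify $\tX$ with $\tX'$. We must compare two gradings and two brackets that agree on $\C[\mc X]$.

All units are constant, so the two $\C^*$-actions differ by a cocharacter of $K$. Transposition $(x_a,y_a)\mapsto(y_a^T,x_a^T)$ is a graded automorphism of $\tX$ that inverts $K$. So for either grading, the weight spaces of $\chi$ and $-\chi$ have the same lowest degree. The cocharacter is therefore trivial.

For a nonzero function $s$ of weight $\chi$ and $f\in\C[\mc X]$, set
\[
\partial_\chi f=(\{s,f\}'-\{s,f\})/s .
\]
This does not depend on $s$. It defines a Poisson derivation of $\C[\mc X]$ of degree $-2$. It is locally nilpotent and covers a constant vector field on $\mf p$. Its flow trivializes the deformation along the corresponding line. Since $\mf p\to\mf p/W^{\rm N}$ is finite, the constant vector field is zero.

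If $\partial_\chi\ne0$, a leading coefficient of $\partial_\chi$ along $X\subset\mc X$ is a nonzero Poisson derivation of $\C[X]$ of degree at most $-2$. It corresponds to a closed $1$-form on $X^{\rm reg}$ of weight at most $0$. We have $H^1(X^{\rm reg},\C)=0$, since the algebraic fundamental group is finite \cite{N3}. So the form is the differential of a holomorphic function on the normal space $X$. Such a differential has only positive weights, a contradiction.

Thus all $\partial_\chi$ vanish. For weight vectors $s,t$, the ratio $(\{s,t\}'-\{s,t\})/st$ then depends only on their weights. It is a regular function of degree $-2$, hence zero.
\end{proof}

\section{Unbalanced vertices}\label{s:unbal}

In this section and the next, we fix a graded Poisson isomorphism $X\cong X'$. We use Proposition \ref{p:lift} to identify $\tX=\tX'$, and write $U$ for the common free locus. It carries two principal bundles, $M^f$ and $M'^f$, which we now compare.

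\subsection{A Chern class inequality}
For a thick vertex $i$, let $\mc A_i=M^f\times^S\mf{sl}(\alpha_i)$. It is a $\C^*$-equivariant bundle of Lie algebras on $U$, with $\C^*$ acting trivially on $\mf{sl}(\alpha_i)$. Since $M$ is normal, sections of such an associated bundle are $S$-equivariant polynomial maps on $M$. So there are no sections of negative degree, and the sections of degree $0$ are constant.

The tangent bundle of $U$ is the cohomology of the complex associated with $\mf s\to V\to\mf s^*$, whose maps are linear on $M$. For $\xi\in\mf{sl}(\alpha_i)$ we have
\[
\tr_V(\xi^2)-2\tr(\operatorname{ad}\xi)^2=\frac{d_i}{\alpha_i}\tr(\operatorname{ad}\xi)^2 .
\]
Let $h$ be the class of the standard character of $\C^*$. Twist the tangent bundle so that the three terms of the complex are $\mf s(-1),V,\mf s^*(1)$. In the rational equivariant Chow ring of $U$ we obtain
\begin{equation}\label{ch2}
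\ch_2(T_U(-1))=-\sum_{i\ \rm thick}\frac{d_i}{\alpha_i}\,c_2(\mc A_i)-(\dim S)\,h^2 .
\end{equation}

If $\dim\tX\le2$, neither quiver has a thick vertex. So we assume that $P=\PP(M)$ has dimension $n\ge2$. A general complete intersection surface in $P$ lies in $\PP(M^f)$, and we compute degrees of codimension $2$ classes on such a surface.

\begin{lemma}\label{l:bog}
Let $\mc E$ be a slope semistable reflexive sheaf on $P$ with trivial determinant, locally free on $\PP(M^f)$. Then $c_2(\mc E)h^{n-2}\ge0$, and equality implies that $\mc E$ is trivial.
\end{lemma}

\begin{proof}
Take general hypersurface sections $P=P_n\supset\dots\supset P_2$ of large degree. Each $P_k$ is a normal complete intersection, and each $\mc E_k=\mc E|_{P_k}$ is reflexive. The surface $P_2$ is smooth and simply connected, and $\mc E_2$ is semistable by Flenner's theorem. The inequality is then Bogomolov's. See \cite[1.1.14, 7.1.1, 3.4.1]{HL}.

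In the case of equality, $\mc E_2$ is an iterated extension of unitary flat bundles \cite[Theorem 2]{Si}. Since $H^1(P_2,\mc O)=0$, it is trivial.

Suppose $\mc E_{k-1}$ is trivial, and let $d$ be the degree of the hypersurface. Since $H^1(P_{k-1},\mc O(t))=0$, the map $H^1(\mc E_k(t-d))\to H^1(\mc E_k(t))$ is onto for all $t$. These groups vanish for $t\ll0$, hence for all $t$. So a trivialization of $\mc E_{k-1}$ lifts to a map $\mc O^r\to\mc E_k$. Its determinant is a nonzero constant, so it is an isomorphism.
\end{proof}

\begin{theorem}\label{t:unbal}
We have $\dim S=\dim S'$. For each thick unbalanced vertex $i'$ of $Q'$, there are a thick vertex $i$ of $Q$ and a $\C^*$-equivariant isomorphism of bundles of Lie algebras $\mc A_i\cong\mc A'_{i'}$.
\end{theorem}

\begin{proof}
For any thick $i'$, pull $\mc A'_{i'}$ back to $M^f$. Let $\mc E_{i'}$ be the resulting reflexive sheaf on $P$. We claim it is semistable. Otherwise its maximal destabilizing subsheaf is $S$-invariant, of some rank $r$, with determinant $\mc O(k)$ for some $k>0$. Here we use that $M$ is factorial. Since $S$ has no characters, we get a nonzero section of $\Lambda^r\mc A'_{i'}$ on $U$ of degree $-k$. Computing on $M'$ shows that there is no such section.

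Now pull back \eqref{ch2}, for both quivers, to $\PP(M^f)$. The bundles $\mc A_i$ become trivial, so
\[
(\dim S-\dim S')\,h^n=\sum_{i'}\frac{d'_{i'}}{\alpha'_{i'}}\,c_2(\mc E_{i'})\,h^{n-2}.
\]
Every term on the right is nonnegative by (F1) and Lemma \ref{l:bog}. By symmetry $\dim S=\dim S'$. Hence $\mc E_{i'}$ is trivial whenever $d'_{i'}>0$.

In that case $\mf a=H^0(P,\mc E_{i'})$ is a Lie algebra isomorphic to $\mf{sl}(\alpha'_{i'})$. The group $S$ acts on it, and $\mc A'_{i'}=M^f\times^S\mf a$. Computing on $M'$, the endomorphisms of $\mc A'_{i'}$ of degree $0$ are scalars. So $\mf a$ is an irreducible $S$-module. The image of $\mf s\to\operatorname{Der}\mf a=\mf a$ is a nonzero submodule. Thus this map identifies $\mf a$ with a simple factor of $\mf s$.
\end{proof}

\subsection{Undoing part of the reduction}
Call thick vertices $i$ and $i'$ \emph{matched} if $\mc A_i\cong\mc A'_{i'}$ as in Theorem \ref{t:unbal}. There are no nonzero maps of degree $0$ between different $\mc A_i$, so each vertex has at most one match. All unmatched thick vertices, in either quiver, are balanced.

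Let $S_0$ be the product of the groups $\SL(\alpha_j)$ over the unmatched thick vertices. It embeds in $S$ by (F1). Put $S_1=S/S_0$. Let $N$ be the Hamiltonian reduction of $V$ by $S_0$. We regard $\mf s_1\oplus\mf k$ as a space of quadratic functions on $N$.

\begin{proposition}\label{p:N}
There is a graded Poisson isomorphism $\psi:N\to N'$ that identifies $\mf s_1$ with $\mf s_1'$ and $\mf k$ with $\mf k'$.
\end{proposition}

\begin{proof}
The ideal $\mc I\subset\C[N]$ generated by $\mf s_1$ defines $Z=M\git S_0$. By Proposition \ref{p:M}(3), the $S_1$-bundle $Z^f=M^f/S_0$ over $U$ is simply connected. It is the universal cover of a component of the bundle of Lie algebra frames of the matched $\mc A_i$. So we can identify $S_1=S_1'$ and $Z^f=Z'^f$, compatibly with $S_1\times\C^*$ and the maps to $U$.

We extend this identification to the formal neighbourhoods of $Z^f$ in $N$ and $N'$, preserving the actions, moment maps and symplectic forms. Over a $\C^*$-stable affine open subset of $U$ this is the equivariant coisotropic neighbourhood theorem. Indeed, both neighbourhoods are equivariantly products of $Z^f$ with the completion of $\mf s_1^*$. The two symplectic forms then differ by a closed basic form whose pullback to $Z^f$ is zero, and Moser's argument removes the difference.

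Two such local extensions differ by the Hamiltonian flow of a unique invariant section of $\mc I^2$ of degree $2$. So the sheaf of automorphisms has a complete filtration whose quotients are graded pieces of the bundles $M^f\times^S\operatorname{Sym}^m\mf s_1$, for $m\ge2$. Their first cohomology vanishes, because $H^1(M^f,\mc O)=0$ by Proposition \ref{p:M}. Hence the local extensions can be corrected, order by order, so that they glue.

Since $\mc I$ is generated by a regular sequence, $\mc I^m/\mc I^{m+1}=\operatorname{Sym}^m\mf s_1\otimes\C[Z]$. Also $\C[Z^f]=\C[Z]$. By induction, the functions on the $m$-th neighbourhood of $Z^f$ are $\C[N]/\mc I^{m+1}$. Taking the limit in each degree gives $\psi$.

Corresponding elements of $\mf k$ and $\mf k'$ agree on $Z$. Their difference is an $S_1$-invariant element of $\mc I$ of degree $2$, so it is zero.
\end{proof}

\begin{remark}
If neither quiver has a thick balanced vertex, then $N=V$ and $\psi$ is linear. So in this case every graded Poisson isomorphism $X\cong X'$ is induced by a linear one. We do not prove this stronger statement in general.
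\end{remark}

\section{Balanced vertices}\label{s:bal}

In this section we determine the effect of $\psi$ on a maximal torus of symmetries of $N$.

\subsection{The lattice of symmetries}
Let $C$ be a connected component of the set of unmatched thick vertices. For $j\in C$ put $w_j=\sum_{i\notin C}n_{ij}\alpha_i$. The Cartan matrix of $C$ sends $\alpha|_C$ to $w$, and $w\ne0$ by (F1). So $C$ is a Dynkin diagram.

Let $T=T_C$ be the tree obtained by attaching $w_j$ thin leaves to each $j\in C$, with dimension vector $\alpha_T$. This vector is in the fundamental region. The tree has no two adjacent thin vertices, and no affine subdiagram of thick vertices. So $\alpha_T\in\Sigma_0$ by \cite[Theorem 8.1]{CB1}. Decomposing $V$ under $S_0$ gives
\[
N=V^{S_0}\times\prod_C\tX(T_C,\alpha_{T_C}).
\]

Let $F$ be the centralizer of $S_0$ in $\operatorname{Sp}(V)$. Then $\operatorname{Lie}F=\C[N]_2$, and $F$ is the product of the following groups:
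\begin{itemize}
\item $\operatorname{Sp}(V^{S_0})$;
\item $\GL(w_j)$ for each vertex $j$ of each $C$, replaced by $\operatorname O(2w_j)$ if $\alpha_j=2$;
\item $\C^*$ for each edge of each $C$, replaced by $\SL_2$ if both ends have dimension $2$.
\end{itemize}
Thus a Cartan subalgebra $\mf h$ is the sum of one for $\operatorname{Sp}(V^{S_0})$ and the scalings of the edges of the trees. The corresponding torus $H$, acting faithfully on $N$, has cocharacter lattice
\[
L=L_0\oplus\bigoplus_CA_C,\qquad A_C=\Z^{T_C}/\Z\alpha_{T_C}.
\]
Here $x\in A_C$ acts at the vertex $i$ by the scalar $x_i/\alpha_i$. Put $q(\xi)=\frac12\tr_V(\xi^2)$. The decomposition of $L$ is orthogonal, and $L_0$ is a standard cubic lattice. On $A_C$, with all notation referring to $T$,
\begin{equation}\label{q}
q(x)=\sum_{\text{edges }ij}\alpha_i\alpha_j\Big(\frac{x_i}{\alpha_i}-\frac{x_j}{\alpha_j}\Big)^2=(x,x)+\sum_{u\ \rm thin}d_ux_u^2 .
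\end{equation}

Choose Cartan subalgebras $\mf t_1\subset\mf s_1$ and $\mf t_1'\subset\mf s_1'$ that correspond under $\psi$. Using bases of weight vectors, we arrange $\mf t_1\oplus\mf k\subset\mf h$, and likewise for $Q'$. Compose $\psi$ with an element of $F'$ centralizing $\mf t_1'\oplus\mf k'$, so that $\psi(\mf h)=\mf h'$. Then $\psi(L)=L'$.

\begin{lemma}\label{l:isom}
The map $\psi:L\to L'$ is an isometry.
\end{lemma}

\begin{proof}
Compute \eqref{ch2} on the free locus $N^f$, equivariantly for $H\times\C^*$. All thick vertices are balanced, so the result is the image of the polynomial $q-(\dim S_0)h^2$. It suffices to show that quadratic polynomials inject into the rational equivariant Chow group of $N^f$.

Replace $H$ by a finite cover that acts on $V$, and pull back to the free locus in the zero fibre of the moment map of $S_0$. Its complement has codimension at least $3$, so we may pass to the whole fibre. Now push forward to $V$. The composite map is multiplication by $(2h)^{\dim S_0}$ up to sign, which is injective.
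\end{proof}

\subsection{Root systems}\label{ss:roots}
Let $E$ be a set of balanced vertices of $T$ with $C\subset E\subsetneq T$. It is a Dynkin diagram. Write $\Phi_E\subset A_C$ for its root system, $W_E$ for its Weyl group, and $\eta$ for its highest root. Every nonzero dominant element of the root lattice is $\ge\eta$.

We call the vertices of $T\setminus E$ the \emph{flavours}. For a flavour $u$, let $\omega_u$ be the fundamental weight of its neighbour. Since $E$ is balanced, $\lambda=\sum\omega_u$ equals $\alpha_T|_E$ in the root lattice. For $x\in\Z^T$ put $\nu(x)=\sum x_u\omega_u-x|_E$. Expanding \eqref{q} gives
\begin{equation}\label{q2}
q(x)=|\nu(x)|^2+\sum_{u<t}(\omega_u,\omega_t)(x_u-x_t)^2,\qquad q(x,r)=-(\nu(x),r)\quad(r\in\Phi_E).
\end{equation}
By \S\ref{ss:def} and Proposition \ref{p:lift}(2), the action of each element of $W_E$ on $A_C$ is induced by a graded Poisson automorphism of $\tX(T,\alpha_T)$.

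We use two choices of $E$. One is $C$. The other is the set $D=D_C$ of all balanced vertices of $T$, with one thin leaf removed if this set is all of $T$. If $D$ has at least two flavours, each is attached to a vertex of dimension at least $3$.

\begin{lemma}\label{l:roots}
The lattice $A_C$ has no vector of norm $1$. A vector of norm $2$ either lies in $\Phi_D$ or is orthogonal to $\Phi_D$. The second case does not occur if $D$ has type $A$.
\end{lemma}

\begin{proof}
Write $\alpha=\alpha_T$. Cut $x$ into layers $\beta^k=\min(\max(x-k\alpha,0),\alpha)$, for $k\in\Z$. By \eqref{q} we have $q(x)\ge\sum q(\beta^k)$ and $q(\beta^k)=b(\beta^k)$. So nonzero vectors have norm at least $2$, and those of norm $2$ have representatives $0<\beta<\alpha$.

Suppose such a $\beta$ is not in $\Phi_D$. Put $\gamma=\alpha-\beta$. Both $\beta$ and $\gamma$ contain flavours. Let $\lambda=\lambda_1+\lambda_2$ be the corresponding splitting, so that $|\nu(\beta)|^2+(\lambda_1,\lambda_2)=2$.

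Suppose $\nu(\beta)=0$ and $D$ has type $A_r$. Both $\lambda_i$ lie in the root lattice, so each involves at least two flavours. The number of flavours in $\lambda_1$ is $(\lambda_1,\eta)\le(\lambda_1,\lambda_2)=2$, and similarly for $\lambda_2$. So $\lambda_1=\omega_a+\omega_{r+1-a}$ and $\lambda_2=\omega_c+\omega_{r+1-c}$, where we may take $a\le c\le(r+1)/2$. Their product is $2a$, so $a=1$. Then the first vertex has dimension $2$ and carries a flavour, which is impossible.

Suppose $\nu(\beta)\ne0$, in any type. Its norm is less than $2$. After applying $W_D$ it is therefore a minuscule fundamental weight $\omega_a$. Then $\gamma|_D=\lambda_2+\omega_a$, and
\[
2=\gamma_a+(\beta|_D,\lambda_2),\qquad \gamma_a=|\omega_a|^2+(\omega_a,\lambda_2).
\]
If $\gamma_a=1$, then $|\omega_a|^2<1$. So $D=A_r$, we may take $a=1$, and $\lambda_2=\omega_r$. This gives $\beta_r=\gamma_r=1$, so again a flavour is attached to a vertex of dimension $2$.

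If $\gamma_a=2$, then $\beta$ vanishes at the vertices carrying flavours of $\gamma$. At any $j\in D$ with $\beta_j=0$, the sum of $\beta$ over the neighbours of $j$ in $T$ is $\delta_{ja}$. Follow the path from a flavour of $\gamma$ to a flavour of $\beta$. The last zero of $\beta$ on it must be $a$, so $\alpha_a=2$. The interior vertices of the path are thick and balanced. If one of them has dimension $2$, it carries no flavour, so its two neighbours on the path are thick, and hence have dimension $2$. This cannot continue to the ends of the path.
\end{proof}

We recall some facts about framed representations of a Dynkin diagram, with framing $\lambda$ and dimension vector $y$ \cite[\S\S3, 10]{Nak}. Write $\wt(\lambda)$ for the set of weights of the irreducible module of highest weight $\lambda$. For generic $\zeta$, the fibre $\mu^{-1}(\zeta)$ consists of simple framed representations, and it is nonempty if and only if $\lambda-y\in\wt(\lambda)$. For $\zeta=0$, a simple framed representation exists if and only if $\lambda-y$ is dominant.

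For flavours $u\ne t$, let $y_{ut}$ be the sum of the simple roots on the path in $E$ between their neighbours. A \emph{path representation} has dimension $y_{ut}$, and its only nonzero maps are those leading from $u$ to $t$. It has $\zeta=0$.

\begin{proposition}\label{p:roots}
The isometry $\psi$ maps the collection of root systems $\Phi_D$ onto the collection of root systems $\Phi_{D'}$.
\end{proposition}

\begin{proof}
The vectors of norm $2$ in $L$ form a root system. By Lemma \ref{l:roots}, each irreducible component lies in one summand of $L$, and each $\Phi_D$ is a component. Let $\mf a\subset\mf h$ be the span of all the components $\psi^{-1}\Phi_{D'}$. Computing on $N'$, the general fibre of the moment map $N\to\mf a^*$ lies in $N^f$.

Suppose some $\Phi_D$ is not among these components. Then $\mf a_C=\mf a\cap(A_C\otimes\C)$ is orthogonal to $\Phi_D$. We show that the non-free locus of $\tX(T_C,\alpha_{T_C})$ dominates $\mf a_C^*$. The moment maps of the other factors are dominant, so this will be a contradiction.

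If $D$ has type $A$ or only one flavour, then $\mf a_C=0$ and the vertex suffices. Otherwise, take the framed representations of $D$ of dimension $\lambda-\eta$ with $\zeta=0$, and add the zero representation of dimension $\eta$. These points are not free, because $\eta$ has a coefficient at least $2$.

Each $\lambda-y_{ut}$ is dominant and nonzero, so $y_{ut}\le\lambda-\eta$. Hence the quiver variety with dimension vector $\lambda-\eta$ contains all path representations. The torus that scales the flavours, modulo scalars, therefore acts faithfully on it. This variety is irreducible and generically symplectic, so the moment map of that torus is dominant. It is the restriction of our moment map to $\Phi_D^\perp\supset\mf a_C$.
\end{proof}

\subsection{Recovering the flavours}
Write $\omega^*=-w_0\omega$. Given fundamental weights $\omega_u$ whose sum $\lambda$ is in the root lattice, put
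\[
\Omega_u=\wt(\omega_u)\cap\wt\big((\lambda-\omega_u)^*\big).
\]

\begin{lemma}\label{l:weights}
Let $(\omega_u)$ and $(\omega'_u)$ be two such families, for the same Dynkin diagram and index set. Suppose that $|\lambda|=|\lambda'|$, and that for all $u$ we have $\Omega_u=\Omega_u'$ and $\omega_u\equiv\omega'_u$ modulo the root lattice. Then either the families are equal, or there are exactly two indices $u,t$, and $\omega'_u=\omega_t^*$, $\omega'_t=\omega_u^*$.
\end{lemma}

\begin{proof}
The fundamental weights in one class modulo the root lattice form a chain. In Bourbaki's numbering, the chains with more than one element are the following.
\[
\begin{array}{ll}
D_n:&\omega_1<\omega_3<\cdots,\quad\omega_2<\omega_4<\cdots\quad(\text{indices}\le n-2);\\
E_6:&\omega_2<\omega_4,\quad\omega_1<\omega_5,\quad\omega_6<\omega_3;\\
E_7:&\omega_1<\omega_6<\omega_3<\omega_4,\quad\omega_7<\omega_2<\omega_5;\\
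E_8:&\omega_8<\omega_1<\omega_7<\omega_2<\omega_6<\omega_3<\omega_5<\omega_4.
\end{array}
\]
The successor $\omega^+$ of $\omega$ differs from it by a root, so $\omega^+\le\omega+\eta$.

Let $\omega,\varpi$ have successors, and let $m$ be the least nonzero dominant weight in the class of $-\omega-\varpi$. We claim that
\begin{equation}\label{succ}
\omega^+\le(\varpi+m)^*\quad\text{or}\quad\varpi^+\le(\omega+m)^* .
\end{equation}
If $m=\eta$, this holds because $\omega$ and $\varpi^*$ are comparable. For minuscule $m$ it follows, up to duality, from these inequalities:
\[
\begin{array}{ll}
D_n:&\omega_{k+2}\le\omega_l+\omega_1\quad(k<l,\ l-k\text{ odd});\\
E_6:&\omega_5\le2\omega_6,\quad\omega_5\le\omega_1+\omega_2;\\
E_7:&\omega_6\le2\omega_7,\quad\omega_5\le\omega_6+\omega_7.
\end{array}
\]

Suppose the families differ. The norm is strictly increasing on dominant weights, so there are $u,t$ with $\omega_u<\omega_u'$ and $\omega_t'<\omega_t$. The weight $\omega_u^+$ lies in $\wt(\omega_u')$ but not in $\Omega_u=\Omega'_u$. Arguing in the same way for $t$, we find
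\[
\omega_u^+\not\le(\lambda'-\omega_u')^*,\qquad(\omega'_t)^+\not\le(\lambda-\omega_t)^* .
\]
If there is a third index, this contradicts \eqref{succ} for $\omega=\omega_u$ and $\varpi=\omega_t'$. If there is none, it says that $\omega_t'=\omega_u^*$. Then $|\lambda|=|\lambda'|$ gives $\omega_u'=\omega_t^*$.
\end{proof}

\begin{proposition}\label{p:rec}
Take $E=C$ for all components of both quivers, or $E=D$ for all of them. Let $\varphi:N\to N'$ be a graded Poisson isomorphism with $\varphi(\mf h)=\mf h'$. Suppose it maps the collection of the $\Phi_E$ onto that of the $\Phi_{E'}$. Then it maps each $A_C$ onto some $A_{C'}$, and
\[
\varphi|_{A_C}=\pm\,\sigma w ,
\]
where $w\in W_E$ and $\sigma$ is induced by an isomorphism of weighted trees $T_C\cong T_{C'}$.
\end{proposition}

\begin{proof}
The proof of Lemma \ref{l:isom} shows that $\varphi$ is an isometry. Let $\Lambda\subset L$ be spanned by all the $\Phi_E$, and let $\mu_\Lambda$ be the moment map of the corresponding torus. The reduction of $N$ by this torus is $B=V^{S_0}\times\prod X_E$. Here $X_E$ is the affine quiver variety of $E$, framed by the flavours, with dimension vector $\lambda$. The map $\varphi$ induces an $H$-equivariant isomorphism $B\cong B'$. We extract three invariants.

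\emph{(a) The flavours.} The ring $\C[X_E]$ is generated by traces of cycles and by paths between flavours. On the path representations from $u$ to $t$, it restricts to the polynomial ring in the shortest path, so this function is a minimal generator. Hence the nonzero $H$-weights of the minimal generators of $\C[X_E]$ are exactly the $x_t-x_u$. They form a root system of type $A$. The functions of degree $1$ on $B$ account for $L_0$.

So $\varphi$ pairs off the components with at least two flavours. For each such component there are a sign $\epsilon$ and a bijection $u\mapsto u'$ of flavours with $\varphi(e_u)\equiv\epsilon e_{u'}$ modulo $\Lambda'$.

\emph{(b) The sets $\Omega_u$.} Let $u$ belong to such a component, and let $\zeta$ be generic. Consider the cocharacters $x\in e_u+\Lambda$ with a fixed point in $\mu_\Lambda^{-1}(\zeta)$. The tori of the other components act freely there, so $x\in A_C$. A fixed point is a decomposition of the framed representation into a summand framed by $u$, of dimension $x-e_u$, and a summand framed by the other flavours. By \S\ref{ss:roots}, it exists if and only if $\nu(x)\in\Omega_u$.

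The set $\Omega_u$ is $W_E$-stable and contains the least nonzero dominant weight of its class. So the differences of these $x$ have the same span as $\Phi_E$. Thus the pairing in (a) agrees with that of the root systems, and $\varphi(A_C)=A_{C'}$. This also holds for a component with one flavour, since then $\Phi_E$ spans $A_C$.

\emph{(c) The number $|\lambda|^2=\dim X_E$.} A non-simple point of $X_E$ has a zero summand of dominant dimension vector, which has full support. So the fixed points of the torus of $\Phi_E$ in $\mu_\Lambda^{-1}(0)$ map onto the locus $B_E\subset B$ where the $E$-component is not simple. The dimension of $X_E$ is the largest codimension of a leaf of $B$ that lies in none of the corresponding loci for the other components. So $\varphi$ preserves it.

Now multiply $\varphi|_{A_C}$ by $\epsilon$ and by an element of $W_E$, so that it matches the simple roots. Use it to identify $E$ with $E'$. By \eqref{q2} and (a)--(c), the hypotheses of Lemma \ref{l:weights} hold. In its second case we have $e_t\equiv-e_u$ modulo $\Lambda$, so composing with $-w_0$ and exchanging the two flavours reduces to the first case. In the first case, $\varphi(e_u)-e_{u'}$ lies in the root lattice and is orthogonal to it. Hence it is zero.
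\end{proof}

\subsection{Removing the Weyl group}
An element of $W_D$ need not preserve $\mf k$, so one more step is required. Let $W_{\mf k}$ be the group generated by the reflections in those roots of the systems $\Phi_D$ that lie in $\mf k$. Each $\Phi_C$ lies in $\mf k$, because $e_j$ acts by a scalar at the vertex $j$.

\begin{proposition}\label{p:final}
There are $w\in W_{\mf k}$ and a linear isomorphism $V\to V'$ that conjugates $\mf s_0$ to $\mf s_0'$ and induces the map $\psi w:\mf h\to\mf h'$.
\end{proposition}

\begin{proof}
Apply Propositions \ref{p:roots} and \ref{p:rec} with $E=D$. For each $C$, the subsystem $\Phi^\flat=\psi^{-1}\Phi_{C'}$ is $W_D$-conjugate to $\Phi_C$. Both lie in the parabolic subsystem $\Theta=\Phi_D\cap\mf k$.

\textbf{Claim.} There are $w_1\in W(\Theta)$ and an element $g$ of the factors of $F'$ belonging to $C'$, normalizing $\mf h'$, such that $g\psi w_1(\Phi_C)=\Phi_{C'}$.

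We may assume $D\ne C$. Then some $j\in C$ of dimension $2$ carries a thin leaf. The dimensions of its neighbours add up to $4$. If none is $3$, then $C$ is a chain of vertices of dimension $2$, and $T=\widehat D_n$ with $n=|C|+3$. So there are three cases.

\emph{Each such $j$ has neighbours of dimensions $1$ and $3$.} A vertex of $D\setminus C$ then has coefficient $1$ in $\eta$, and is a leaf attached to a vertex of valency $2$. So $|D\setminus C|\le2$. Equality holds only for $(D,C)=(A_{r+2},A_r)$ with $r\ge3$, and for $(E_6,D_4)$. The claim is clear if $\Phi^\flat=\Phi_C$ or $\Theta=\Phi_D$. Otherwise $|D\setminus C|=2$, and $\Theta$ is irreducible of rank $|C|+1$. It has type $A_{r+1}$ or $D_5$. All its parabolic subsystems of type $A_r$, respectively $D_4$, are conjugate.

\emph{$T=\widehat D_n$ with $n\ge5$.} Write $\Phi_D=\{\pm\varepsilon_a\pm\varepsilon_b\}$ and $\Phi_C=\{\varepsilon_a-\varepsilon_b:1<a,b<n\}$. The identity component of the relevant factor of $F$ is $\operatorname{SO}_4\times\SL_2^{n-4}\times\operatorname{SO}_4$. Its Weyl group consists of all sign changes of the $\varepsilon_a$, and the same is true for $F'$. The systems $\Phi_C$ and $\Phi^\flat$ each involve $n-2$ indices, so their index sets meet. Hence $W(\Theta)$ realizes every permutation of the union, up to signs. Move the first index set to the second, and correct the signs by $g$.

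\emph{$T=\widehat D_4$.} Here $\Phi_C=\{\pm r\}$ and $\Phi^\flat=\{\pm r^\flat\}$. If $r$ and $r^\flat$ are not orthogonal, they are conjugate under $W(\Theta)$. Otherwise $\psi(r)$ and $\psi(r^\flat)$ both have the form $\frac12\sum\pm e_{u'}$, summed over the four thin leaves. They are then conjugate under $\operatorname O(8)\subset F'$. This proves the claim.

Make these choices for all $C$, and apply Proposition \ref{p:rec} to $g\psi w_1$ with $E=C$. Since $W_C\subset W_{\mf k}$, we get $w\in W_{\mf k}$ such that $g\psi w$ is $\pm\sigma$ on each $A_C$. On $L_0$ it is a signed permutation. Tree isomorphisms, signed permutations and $g$ all come from linear maps. The sign on $A_C$ comes from transposition.
\end{proof}

\section{The classification}\label{s:end}

\begin{proof}[Proof of $(3)\Rightarrow(4)$ in Theorem \ref{main}]
Take $w$ and the isomorphism $\mf s_0\cong\mf s_0'$ from Proposition \ref{p:final}. The element $w$ preserves $\mf k$. It fixes $\mf t_1$, which is orthogonal to $\mf k$. Combine $\mf s_0\cong\mf s_0'$, the isomorphism $\mf s_1\cong\mf s_1'$ of Proposition \ref{p:N}, and $\psi w|_{\mf k}$. This gives an isomorphism $\mf g\cong\mf g'$ under which $V$ and $V'$ have the same character. So they are isomorphic modules.

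Both groups are connected and act faithfully, so $G\cong G'$. Finally, two invariant symplectic forms on a module over a reductive group differ by a module automorphism.
\end{proof}

\begin{proof}[Proof of $(4)\Rightarrow(1)\Rightarrow(2)\Rightarrow(3)$]
The first implication is clear. For the second, the leaves of a symplectic singularity are determined by its iterated singular loci \cite{Ka}. So an isomorphism preserves the closed leaf $V^G$, on which translations of $X$ act transitively.

Assume (2). The flat metric on $V$ descends to a hyperk\"ahler cone metric on $X^{\rm reg}$. Its potential is the minimum of $|x|^2$ on the fibres of $\mu^{-1}(0)\to X$, which is continuous on $X$. So $X$ has a Ricci-flat K\"ahler cone metric whose dilations give our grading. By \cite{LX}, the valuation defined by such a grading minimizes the normalized volume. By \cite{XZ}, the minimizer is unique up to scaling.

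Divisorial valuations centred at the vertex, with their volumes and log discrepancies, depend only on the completed local ring. So the valuations of the two gradings are proportional. Both have log discrepancy $\dim X$, so they are equal. Passing to associated graded rings gives a graded isomorphism $X\cong X'$. By \cite[Theorem 3.1]{N2}, a symplectic form of weight $2$ is unique up to graded automorphisms. This gives (3).
\end{proof}

\begin{proof}[Proof of $(4)\Leftrightarrow(5)$]
The first move does not change $(G,V)$. The second is realized by transposing the maps in $Q_2$. On group elements $(a_i)$, one replaces $a_i$ by $a_ua_v(a_i^T)^{-1}$ at the vertices of $Q_2$ other than $u,v$. So (5) implies (4).

For the converse, form a graph $\widetilde Q$ with $\alpha_i$ copies of each vertex $i$. Join copies of $i\ne j$ by $n_{ij}$ black edges. Join two copies of $i$ by $2g_i$ black edges and one red edge. The black edges are the pairs of opposite nonzero weights of $V$, and the red edges are the pairs of opposite roots of $G$. So (4) gives a colour-preserving isomorphism of the cycle matroids of $\widetilde Q$ and $\widetilde Q'$.

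The copies of a thick vertex are adjacent and have the same other neighbours. So a minimal separating set contains all of them or none. In particular, cut vertices are thin. The blocks of $\widetilde Q$ therefore come from the pieces into which the first move splits $Q$.

By Whitney's theorem \cite{Wh}, corresponding blocks are related by twists about separating pairs of vertices. Such a pair consists of two thin vertices, or of both copies of a vertex of dimension $2$. A twist of the first kind is our second move. A twist of the second kind gives an isomorphic coloured graph.

The coloured graph determines the weighted graph, apart from the loops at thin vertices. The first move splits these loops off. Their number is determined, because $\dim V^G=2\sum g_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{framed}]
A reduced irreducible analytic germ is uniquely a product of indecomposable germs \cite{E}. The germ of $S^m(\C^2/\Gamma)$ is indecomposable for $m\ge2$ and $\Gamma\ne1$. Indeed, it has no smooth factor, and the loops around the two components of its singular locus do not commute. By Theorem \ref{main}, it suffices to show that this germ is not a factor of $X(Q,\alpha)$, where $(Q,\alpha)$ is connected and admissible with a thin vertex.

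Suppose it is. Some point then has germ $S^2(\C^2/\Gamma)$ times a smooth factor. Its local quiver from (F3) has a thin vertex, and its dimension vector is in $\Sigma_0$ because simple representations are dense. Replace $(Q,\alpha)$ by this local pair, and delete the loops at thin vertices. The germ of $X$ at the vertex is now that of $S^2(\C^2/\Gamma)\times\C^{2g}$, where $g=\sum g_i$. Let $r$ be the rank of the Dynkin diagram of $\Gamma$. Comparing second Betti numbers of crepant resolutions gives $|I|-1=r+1$.

The diagonal is a leaf of type $A_1$, so it has representation type $(\beta_1,1;\beta_2,1)$. Here $\beta_1\ne\beta_2$, since there is a thin vertex. Its closure is $X(\beta_1)\times X(\beta_2)$, whose germ is that of $\C^2/\Gamma\times\C^{2g}$. Comparing smooth factors shows that each loop lies in the support of exactly one $\beta_t$, so its vertex is thick for that $\beta_t$. By (F1), the non-smooth factor of $X(\beta_t)$ would then have dimension at least $4$. Hence $g=0$.

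So we may take $\beta_1$ to be the minimal imaginary root $\delta$ of an affine subdiagram $\Delta$ of type $\Gamma$, and $\beta_2=e_j$ with $(\delta,e_j)=-2$. Counting vertices gives $j\notin\Delta$. The neighbours of $j$ are therefore unbalanced.

By (F4), the other codimension $2$ leaf gives $r$ balanced vertices that form a Dynkin diagram of type $\Gamma$, different from $\{j\}$. These vertices must be $\Delta\setminus\{i\}$, where $i$ is the only neighbour of $j$. This diagram has type $\Gamma$ only if $\delta_i=1$. So $j$ is joined to a thin vertex by two edges, and $X=\C^2/\Gamma\times\C^2/\{\pm1\}$. This contradicts indecomposability.
\end{proof}

\end{document}
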